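\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Fin}{\mathit{Fin}}
\newcommand{\LB}{\mathrm{LB}}
\newcommand{\sy}{\mathfrak{a}}
\newcommand{\ai}{\alpha_{\inf}}
\newcommand{\as}{\alpha_{\sup}}

\title[Flat parts and phase transitions of Birkhoff spectra]{Flat parts and phase transitions of Birkhoff spectra for non-uniformly expanding R\'enyi interval maps with countably many branches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A78, 37D25, 37D35, 11K55}
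\thanks{{\it Keywords}: Birkhoff spectra, phase transitions, parabolic interval maps, backward continued fractions}

\begin{document}

\begin{abstract}
We describe the Birkhoff spectrum of a non-uniformly expanding R\'enyi interval map with countably many branches, with no growth assumption on the map or on the potential. We determine where the spectrum is maximal, strictly monotone and differentiable, and give a criterion for the existence of a measure of full dimension. When the ratio of the potential to $\log|f'|$ converges, the spectrum is piecewise real-analytic off its parabolic plateau, whatever the limit. These results extend the main theorems of Arima. Examples for the R\'enyi map show that they are sharp. With a convergent ratio there can be infinitely many phase transitions, and the spectrum need not be $C^2$. Without convergence it can have a dense set of corners on a half-line. We also characterize all functions of the backward continued fraction digits whose spectrum is constant.
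\end{abstract}

\maketitle

\section{Introduction}

The Birkhoff spectrum of a potential $\phi$ over an interval map $f$ assigns to $\alpha$ the Hausdorff dimension $b(\alpha)$ of the set of points where the time average of $\phi$ equals $\alpha$. For expanding Markov maps with finitely many branches and H\"older potentials, $b$ is real-analytic and each interior level carries an invariant measure of full dimension (Barreira and Saussol \cite{BS}). With infinitely many branches, these properties depend on the growth of $\phi$ relative to $\log|f'|$. In the uniformly expanding case, Iommi and Jordan \cite{IJ} treated potentials for which this ratio tends to $0$ or to $\infty$, and remarked that a general statement is hard to obtain otherwise. Potentials at bounded distance from a multiple of $\log|f'|$ were studied in \cite{FLWW,Da}, and general variational formulas were proved in \cite{FJLR}.

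We consider maps which also have parabolic fixed points, such as the R\'enyi map. For these, Jaerisch and Takahasi \cite{JT} proved a conditional variational formula. The closest earlier work is that of Arima \cite{Ar}, who determined the shape and regularity of $b$ (see also \cite{Ar2,Ar3} for compact parabolic systems). He assumes polynomial growth of $|f'|$ along the branches (condition (G)), a power law at the parabolic points (F), that $\phi$ is bounded below (P), and that $\phi/\log|f'|$ has a limit $\mathfrak R$ (R). When $0<\mathfrak R<\infty$, his regularity theorem also requires $\phi-\mathfrak R\log|f'|$ to be bounded (L).

In this paper we remove all five conditions. The description of the shape of $b$ survives in full. Analyticity and the existence of measures of full dimension do not, and we find what replaces them.

Throughout, $f$ is a non-uniformly expanding R\'enyi interval map with countably many branches, in the following sense.
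\begin{itemize}
\item[(NERI1)] $\{\Delta_j\}_{j\in\N}$ are subintervals of $[0,1]$ with disjoint interiors.
\item[(NERI2)] Each branch extends to a $C^2$ diffeomorphism $f_j:\overline{\Delta_j}\to[0,1]$.
\item[(NERI3)] There is a non-empty finite set $\I\subset\N$ such that, for $i\in\I$, $f_i$ has a fixed point $x_i$ with $|f_i'(x_i)|=1$, and $|f_i'|>1$ elsewhere. There is $c>1$ with $|f_j'|\ge c$ for all $j\in H:=\N\setminus\I$.
\item[(NERI4)] $K:=\sup_j\sup|f_j''|/|f_j'|^2<\infty$.
\end{itemize}
Put $g_j:=f_j^{-1}$, and $g_\xi:=g_{\xi_1}\circ\dots\circ g_{\xi_n}$ for a word $\xi$. The $g_j$ shorten all intervals of length at least $\epsilon$ by a factor depending only on $\epsilon$. Hence $|g_\xi([0,1])|\to0$ uniformly as $n\to\infty$. Let $\sigma$ be the shift on $\Sigma:=\N^\N$, let $\pi:\Sigma\to[0,1]$ be the coding map, and set
\[
\Lambda:=\pi(\Sigma),\quad \delta:=\dim_H\Lambda,\quad \tau(\omega):=\log|f'_{\omega_1}(\pi\omega)|,\quad \ell_j:=-\log|\Delta_j|.
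\]
Since $\pi$ is injective off a countable set, we regard potentials as functions on $\Sigma$. A potential $\phi$ is \emph{acceptable} if it is uniformly continuous and its oscillations on the cylinders $[j]$ are uniformly bounded. We write $\phi_j:=\phi(j^\infty)$. By (NERI4), $\log|g_j'|$ is $K$-Lipschitz, so $\tau$ is acceptable and $|\tau-\ell_j|\le K$ on $[j]$. For the regularity results we keep the H\"older condition of \cite{Ar}:
\begin{itemize}
\item[(H)] $\phi$ is acceptable and the induced potential $\tilde\phi$ is locally H\"older (see Section \ref{sec:pre}).
\end{itemize}
Every function of the first symbol satisfies (H).

For $\alpha\in[-\infty,\infty]$ define
\[
\Lambda_\alpha:=\pi\Big(\Big\{\omega:\lim_{n\to\infty}\frac1nS_n\phi(\omega)=\alpha\Big\}\Big),\qquad b(\alpha):=\dim_H\Lambda_\alpha,
\]
where $S_n\phi=\sum_{k<n}\phi\circ\sigma^k$. For an invariant probability measure $\mu$, let $h(\mu)$ be its entropy, $\mu(\phi):=\int\phi\,d\mu$ and $\lambda(\mu):=\mu(\tau)$. We call $\mu$ a \emph{full measure at $\alpha$} if $0<\lambda(\mu)<\infty$, $\mu(\phi)=\alpha$ and $h(\mu)/\lambda(\mu)=b(\alpha)$. Let $M_c$ be the set of invariant probability measures using finitely many symbols. Let $\ai$ and $\as$ be the infimum and supremum of $\mu(\phi)$ over $M_c$. Approximation by periodic orbits shows that $\Lambda_\alpha=\emptyset$ outside $[\ai,\as]$. Put
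\[
A:=\big[\min_{i\in\I}\phi_i,\max_{i\in\I}\phi_i\big],\qquad U_-:=(\ai,\min A),\qquad U_+:=(\max A,\as).
\]

The pressure $p(\beta,q):=P(-\beta\tau-q\phi)$ is finite exactly on the convex set
\[
\Fin:=\Big\{(\beta,q)\in\R^2:\sum_j|\Delta_j|^\beta e^{-q\phi_j}<\infty\Big\}.
\]
Our results are expressed through its boundary function
\[
s(q):=\inf\{\beta:(\beta,q)\in\Fin\},\qquad s_\infty:=s(0).
\]
The interval $U_-$ is governed by $Q_-:=(0,\infty)$, and $U_+$ by $Q_+:=(-\infty,0)$. If $s(q)<\infty$ for one $q\in Q_\pm$, then $\pm\phi_j/\ell_j$ is bounded above, so $s<\infty$ on $Q_\pm$. Thus on each half-line $s$ is identically $+\infty$, identically $-\infty$, or finite and convex. Define
\[
\delta_\pm:=\min\Big\{\delta,\max\Big\{0,\inf_{Q_\pm}s\Big\}\Big\},\qquad J_\pm:=\{\alpha\in U_\pm:b(\alpha)>\delta_\pm\},\qquad J:=J_-\cup J_+.
\]
The numbers $\delta_\pm$ are one-sided versions of the number $\delta^*$ of \cite{IJ}.

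\begin{thm}\label{thm:shape}
Let $\phi$ be acceptable. Then $b=\delta$ on $A$, and the following hold.
\begin{itemize}
\item[(A1)] For $\alpha\in U_\pm$,
\[
b(\alpha)=\min\{\beta\in\R:p(\beta,q)+q\alpha\le0\text{ for some }q\in\R\}>0.
\]
\item[(A2)] If $\delta_\pm=\delta$, then $b=\delta$ on $U_\pm$. Otherwise $\delta_\pm\le b<\delta$ on $U_\pm$.
\item[(A3)] $b$ is continuous and non-decreasing on $[\ai,\min A)$, continuous and non-increasing on $(\max A,\as]$, and strictly monotone on $J_\pm$. If $\ai=-\infty$ then $b(-\infty)=\delta_-$, and if $\as=\infty$ then $b(\infty)=\delta_+$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:flat}
Let $\phi$ be acceptable. Then $b$ is constant on $[\ai,\as]$ if and only if, for each sign, $U_\pm=\emptyset$ or $\delta_\pm=\delta$. If $s_\infty<\delta$, then $\delta_\pm=\delta$ is equivalent to $\limsup_j(\pm\phi_j/\ell_j)=\infty$.
\end{thm}

\begin{thm}\label{thm:reg}
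Let $\phi$ satisfy (H). For each $\alpha\in J_\pm$ there is a unique $q(\alpha)$ with $p(b(\alpha),q(\alpha))+q(\alpha)\alpha=0$. It lies in $Q_\pm$ and is continuous in $\alpha$. The potential $-b(\alpha)\tau-q(\alpha)\phi$ has a unique equilibrium measure $\mu_\alpha$. This measure is ergodic, $0<\lambda(\mu_\alpha)<\infty$, and $\phi\in L^1(\mu_\alpha)$. Put
\[
d(\alpha):=\alpha-\mu_\alpha(\phi),\qquad \CC:=\{\alpha\in J:b(\alpha)=s(q(\alpha))\}.
\]
\begin{itemize}
\item[(B1)] A full measure at $\alpha\in J$ exists if and only if $d(\alpha)=0$. It is then unique and equal to $\mu_\alpha$.
\item[(B2)] $\CC$ is closed in $J$. On $J\setminus\CC$ we have $d=0$, and $b$ is real-analytic.
\item[(B3)] If $d(\alpha)=0$, then $b'(\alpha)=q(\alpha)/\lambda(\mu_\alpha)$. If $d(\alpha)\ne0$, then the left and right derivatives $s'_l,s'_r$ of $s$ at $q(\alpha)$ are non-zero, and the one-sided derivatives of $b$ at $\alpha$ are, in some order,
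\[
\frac{q(\alpha)}{\lambda(\mu_\alpha)+|d(\alpha)/s'_l|}\quad\text{and}\quad\frac{q(\alpha)}{\lambda(\mu_\alpha)+|d(\alpha)/s'_r|}.
\]
The function $b$ is differentiable at all but countably many points of $J$, and it is $C^1$ on every open subinterval of $J$ on which it is differentiable.
\end{itemize}
\end{thm}

If $\phi_j/\ell_j\to\mathfrak R\in[-\infty,\infty]$, then $s(q)=s_\infty-\mathfrak Rq$ for $q\ne0$. The next theorem therefore covers condition (R) for every value of the limit.

\begin{thm}\label{thm:affine}
Let $\phi$ satisfy (H), and fix a sign.
\begin{itemize}
\item[(C1)] If $s$ is infinite on $Q_\pm$, then $b$ is real-analytic on $U_\pm$. If $s$ is constant on $Q_\pm$, then $b$ is real-analytic on $J_\pm$. In both cases $\CC\cap J_\pm=\emptyset$.
\item[(C2)] If $s$ is affine and non-constant on $Q_\pm$, then $b$ is $C^1$ on $U_\pm$, and every compact subset of $U_\pm$ contains only finitely many points at which $b$ is not real-analytic.
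\end{itemize}
\end{thm}

These theorems contain the two main theorems of \cite{Ar}. The cases $\mathfrak R=0$ and $\mathfrak R=\infty$ fall under (C1). Under (G) and (L) the set $\Fin$ is open, so $\CC=\emptyset$. At the endpoints of $A$ we assert only the value of $b$; parabolic Birkhoff spectra can be discontinuous even for finitely many branches \cite{IJ2}.

The main difficulty is that $(b(\alpha),q(\alpha))$ may lie on the boundary of $\Fin$, where $p$ need not be analytic. This possibility was already noticed in \cite{IJ}. We handle it by writing $p$, up to the boundary, as a holomorphic function of the sequence of weights $(|\Delta_j|^\beta e^{-q\phi_j})_j\in\ell^1$. A nonlinear variant of the Landau--Pringsheim theorem then prevents phase transitions from accumulating. For the flat part, a truncation of the return time replaces the tightness arguments of \cite{Ar}.

The boundary function also appears in Dungca's study \cite{Du} of the local dimension spectrum of Gibbs measures. He finds at most three phase transitions when the corresponding ratio has a finite limit, and gives an example with infinitely many. That spectrum is a Legendre transform. The Birkhoff spectrum behaves differently, as Theorem \ref{thm:sharp}(a) shows.

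\subsection{Application to backward continued fraction expansions}
The R\'enyi map $R(x)=1/(1-x)\bmod1$ has branches $\Delta_j=[1-\frac1j,1-\frac1{j+1})$, with $\I=\{1\}$, $\delta=1$ and $s_\infty=1/2$. It generates the digits $b_k(x)=\omega_k+1$ of the expansion
\[
x=1-\cfrac1{b_1(x)-\cfrac1{b_2(x)-\ddots}}.
\]
A \emph{digit function} $\psi:\{2,3,\dots\}\to\R$ gives the potential $\phi(\omega)=\psi(\omega_1+1)$. Then $b(\alpha)$ is the dimension of the set where $\frac1n\sum_{k\le n}\psi(b_k(x))\to\alpha$. Jaerisch and Takahasi made a conjecture on when this spectrum is constant (see \cite[Section 1.1]{Ar}). Arima answered the question for increasing $\psi$ such that $\psi(n)/\log n$ has a limit. Neither assumption is needed.

\begin{thm}\label{thm:bcf}
Let $\psi$ be any digit function and $\Theta:=\limsup_n\psi(n)/\log n$.
\begin{itemize}
\item[(a)] $b=1$ on $[\inf\psi,\sup\psi]$ if and only if both of the following hold:
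\begin{itemize}
\item[$\bullet$] $\sup\psi=\psi(2)$ or $\Theta=\infty$;
\item[$\bullet$] $\inf\psi=\psi(2)$ or $\liminf_n\psi(n)/\log n=-\infty$.
\end{itemize}
\item[(b)] Suppose $\psi$ is non-decreasing and non-constant, and $\Theta<\infty$. On $(\psi(2),\sup\psi)$ the function $b$ is strictly decreasing and $C^1$, takes values in $(1/2,1)$, and is real-analytic off a locally finite set. This set is empty if $\Theta=0$.
\end{itemize}
\end{thm}

The Khinchin spectrum, given by $\psi(n)=\log n$, is real-analytic \cite{Ar}. The next theorem shows that this is unstable under perturbations of size $o(\log n)$, and that Theorems \ref{thm:reg} and \ref{thm:affine} are sharp.

\begin{thm}\label{thm:sharp}
Let $f$ be the R\'enyi map. There exist potentials with $A=\{0\}$ and $U_+=(0,\infty)$ of each of the following kinds.
\begin{itemize}
\item[(a)] An increasing digit function with $\psi(n)/\log n\to1$, for which $b$ fails to be real-analytic at infinitely many points. The levels with a full measure and the levels without one both form unbounded sets.
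\item[(b)] A non-negative potential satisfying (H), with $\lim_j\phi_j/\ell_j\in(0,\infty)$, for which $b$ is not $C^2$ on $(0,\infty)$.
\item[(c)] A digit function with $-1\le\psi(n)\le\log n$, for which $b$ is non-differentiable on a dense subset of $(0,\infty)$ and no $\alpha\in(0,\infty)$ has a full measure.
\end{itemize}
\end{thm}

\subsection{Outline of the paper}
Section \ref{sec:pre} recalls the tools and sets up the induced system. Section \ref{sec:thermo} studies the pressure up to the boundary of $\Fin$. All the theorems are proved in Section \ref{sec:multi}. The appendix contains the lemma on zeros used for (C2).

\textbf{Notations.} We write $a\ll a'$ if $a\le Ca'$ for a constant $C$ independent of the running indices, and $a\asymp a'$ if $a\ll a'\ll a$. We put $x^+:=\max\{x,0\}$. A parameter $(\beta,q)$ is also denoted by $z$.

\section{Preliminary}\label{sec:pre}

Consider a countable Markov shift which is finitely primitive: a finite set of words of a common length suffices to connect any two symbols. A function $\Phi$ on it is \emph{locally H\"older} if its oscillation on cylinders of length $n\ge1$ is $O(\vartheta^n)$ for some $\vartheta<1$. It is \emph{summable} if $\sum_{\sy}\exp\sup_{[\sy]}\Phi<\infty$, the sum being over the alphabet. Its pressure is $P(\Phi):=\lim_n\frac1n\log\sum_{|\xi|=n}\exp\sup_{[\xi]}S_n\Phi$. An \emph{equilibrium measure} is an invariant $\nu$ with $\Phi\in L^1(\nu)$ and $h(\nu)+\nu(\Phi)=P(\Phi)$. We use three results of Mauldin and Urba\'nski \cite{MU}.
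\begin{itemize}
\item[(T1)] Let $\Phi$ be acceptable. Then $P(\Phi)<\infty$ if and only if $\Phi$ is summable. Moreover, $P(\Phi)$ is the supremum of $h(\nu)+\nu(\Phi)$ over invariant $\nu$ with $\Phi\in L^1(\nu)$. Ergodic measures using finitely many symbols suffice (Theorems 2.1.5 and 2.1.8, Proposition 2.1.9).
\item[(T2)] Let $\Phi$ be locally H\"older and summable. On the space of bounded H\"older functions, its transfer operator $\LL$ has the simple eigenvalue $e^{P(\Phi)}$, and the rest of the spectrum lies in a smaller disc. Let $\mathfrak m$ be the eigenmeasure and $\chi=\lim_n e^{-nP(\Phi)}\LL^n1$ the eigenfunction. Then $\mu_\Phi:=\chi\mathfrak m$ is invariant and ergodic. It has the Gibbs property $\mu_\Phi([\xi])\asymp\exp(S_n\Phi-nP(\Phi))$ on $[\xi]$, where $n=|\xi|$. It is an equilibrium measure if $\Phi\in L^1(\mu_\Phi)$ (Theorems 2.2.4, 2.2.9 and 2.4.6, Corollary 2.7.5).
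\item[(T3)] Let $\Phi,G$ be locally H\"older, with $\Phi+tG$ summable for $t$ near $0$. Then $t\mapsto P(\Phi+tG)$ is real-analytic near $0$, with derivative $\mu_\Phi(G)$ at $0$. The second derivative is positive unless $G$ is a constant plus the coboundary of a bounded function. In particular, it is positive if $G$ is unbounded (Theorem 2.6.12, Propositions 2.6.13 and 2.6.14, Lemma 4.8.8).
\end{itemize}
In (T2), any equilibrium measure $\nu$ equals $\mu_\Phi$. Indeed, if $G$ is the indicator of a cylinder, then $P(\Phi+tG)\ge P(\Phi)+t\nu(G)$ for all $t$, so $\nu(G)=\mu_\Phi(G)$ by (T3).

As in \cite{Ar}, we induce on $\mathcal D:=\Sigma\setminus\bigcup_{i\in\I}[ii]$. Let $\tilde\Sigma$ be the set of points of $\mathcal D$ that return infinitely often. Let $\rho$ be the first return time, $\tilde\sigma:=\sigma^\rho$ and $\tilde\Phi:=S_\rho\Phi$. Without (F), the two sides of a parabolic point must be kept apart, so we refine the partition of \cite{Ar}.

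Each $i\in\I$ forms a \emph{type} $\{i\}$. Two symbols of $H$ have the same type if no $\Delta_i$ with $i\in\I$ lies between their intervals. There are finitely many types. For a type $T$, let $Y_T$ be the closed convex hull of $\bigcup_{j\in T}\Delta_j$. The finite set $V$ of \emph{vertices} consists of the types $T\subset H$ and the pairs $(i,T)$ with $i\in\I$ and $T\ne\{i\}$. Put
\[
X_T:=\{\omega_1\in T\},\qquad X_{(i,T)}:=\{\omega_1=i,\ \omega_2\in T\},\qquad Y_{(i,T)}:=g_i(Y_T).
\]
The sets $X_v$, $v\in V$, partition $\mathcal D$. The induced symbols are the triples $\sy=(j,n,v)$ of the following two kinds:
\begin{itemize}
\item $v=T\subset H$, $n=1$, $j\in\N$, with $[\sy]:=jX_v$ and $g_\sy:=g_j$;
\item $v=(i,T)$, $n\ge1$, $j\ne i$, with $[\sy]:=ji^{n-1}X_v$ and $g_\sy:=g_j\circ g_i^{n-1}$.
\end{itemize}
On $[\sy]$ we have $\rho=n$, and $\sigma^n$ maps $[\sy]$ bijectively onto $X_v$. Each $[\sy]$ lies in a single $X_{v'}$, and then $g_\sy(Y_v)\subset Y_{v'}$. Every vertex leads to some type $T\subset H$ in at most two steps, and such a type leads to every vertex in one step. Thus $(\tilde\Sigma,\tilde\sigma)$ is a finitely primitive Markov shift. Its pressure is denoted by $\tilde P$. Condition (H) refers to this coding. It is implied by condition (H) of \cite{Ar}, since our cylinders are smaller.

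\begin{lemma}\label{lem:geom}
\begin{itemize}
\item[(a)] For each $N$, $\tau$ is bounded away from $0$ outside $\bigcup_{i\in\I}[i^N]$.
\item[(b)] The maps $g_\sy|_{Y_v}$ are uniform contractions, and their admissible compositions have uniformly bounded distortion. The potential $\tilde\tau$ is locally H\"older.
\item[(c)] For $i\in\I$ and $x\ne x_i$ we have $\sum_nn|(g_i^n)'(x)|=\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
If $x_i$ is an endpoint of $\Delta_i$, then $x_i=f_i(x_i)\in\{0,1\}$. So $x_i$ is always interior to $\overline{\Delta_i}$ relative to $[0,1]$. For $T\ne\{i\}$ the compact intervals $g_i^m(Y_T)$, $m\ge0$, therefore avoid $x_i$. This gives (a) and the uniform contraction.

These intervals have disjoint interiors. Hence $g_i^m$ has distortion at most $e^K$ on $Y:=Y_{(i,T)}$, and $\sum_m|(g_i^m)'|\le e^K/|Y|$ there. By the chain rule the functions $\log|g_\sy'|$ are uniformly Lipschitz on $Y_v$. Together with the uniform contraction, this proves (b).

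Part (c) is the classical infinite-measure property of $C^2$ parabolic points (cf.\ \cite{Th}). Put $d_m:=|g_i^m(x)-x_i|$. Since $|g_i'(y)|\ge e^{-K|y-x_i|}$, we have $d_{m+1}\ge d_me^{-Kd_m}$. Thus $1/d_{m+1}\le1/d_m+e^K$ and $d_m\gg1/m$. Let $I$ be the interval between $x$ and $g_i^2(x)$. The intervals $g_i^m(I)$ have total length at most $2$, so the maps $g_i^m$ have bounded distortion on $I$. Therefore
\[
d_{2m}=\sum_{k\ge m}|g_i^{2k}(I)|\ll\sum_{k\ge m}|(g_i^{2k})'(x)|.
\]
Summing over $m$ gives (c).
\end{proof}

An ergodic $\mu$ other than the Dirac measures at $i^\infty$, $i\in\I$, has $\mu(\tilde\Sigma)>0$. Its normalized restriction $\tilde\mu$ is $\tilde\sigma$-ergodic with $\tilde\mu(\rho)<\infty$. Conversely, every such $\tilde\mu$ lifts to a unique such $\mu$. The Abramov--Kac formulas read
\begin{equation}\label{eq:AK}
h(\tilde\mu)=\tilde\mu(\rho)h(\mu),\qquad\tilde\mu(\tilde\Phi)=\tilde\mu(\rho)\mu(\Phi)\quad(\Phi\in L^1(\mu)).
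\end{equation}
Applying them to the ergodic measures in (T1) gives the following.

\begin{lemma}\label{lem:sign}
Let $\Phi$ be acceptable on $\Sigma$ and $\Psi$ locally H\"older on $\tilde\Sigma$.
\begin{itemize}
\item[(a)] If $\tilde\Phi\le\Psi$, $\tilde P(\Psi)\le0$ and $\Phi(i^\infty)\le0$ for all $i\in\I$, then $P(\Phi)\le0$.
\item[(b)] If $\tilde\Phi=\Psi$ and $P(\Phi)\le0$, then $\tilde P(\Psi)\le0$.
\end{itemize}
\end{lemma}

By (T1), the function $p$ is convex and lower semicontinuous, and
\[
p(\beta,q)\ge\LB(q):=\max_{i\in\I}(-q\phi_i).
\]

\section{Thermodynamic formalism}\label{sec:thermo}

In this section $\phi$ satisfies (H). For $z=(\beta,q)$ put
\[
\tilde p(z,y):=\tilde P(-\beta\tilde\tau-q\tilde\phi-y\rho),\qquad w_j(z):=e^{-\beta\ell_j-q\phi_j},\qquad w(z):=(w_j(z))_{j\in H}.
\]
Let $\NN:=\{z\in\Fin:p(z)>\LB(q)\}$. Unlike in \cite{Ar}, this set may contain boundary points of $\Fin$.

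The functions $\tau^\circ:=\tau-\sum_{j\in H}\ell_j1_{[j]}$ and $\phi^\circ:=\phi-\sum_{j\in H}\phi_j1_{[j]}$ are bounded and uniformly continuous, and their induced potentials are locally H\"older. On $[(j,n,(i,T))]$ we have, uniformly in $j$,
\begin{equation}\label{eq:on}
\widetilde{\tau^\circ}=o(n),\qquad\widetilde{\phi^\circ}=n\phi_i+o(n).
\end{equation}
Define operators on bounded H\"older functions on $\tilde\Sigma$ by
\[
\mathcal A_j(z,y)\varphi(\omega):=\sum_{\omega'\in[j],\ \tilde\sigma\omega'=\omega}\exp\big(-\beta\widetilde{\tau^\circ}-q\widetilde{\phi^\circ}-y\rho\big)(\omega')\,\varphi(\omega').
\]
Let $y_0>\LB(q_0)$. By \eqref{eq:on} there is $\eta>0$ such that, for complex $(z,y)$ near $(z_0,y_0)$, the contribution of a symbol $(j,n,v)$ has norm $\ll e^{-\eta n}$. So the $\mathcal A_j$ are holomorphic there, and bounded uniformly in $j$. The same estimate shows that $\tilde p(z,y)<\infty$ when $z\in\Fin$ and $y>\LB(q)$.

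On this range $\tilde p(z,\cdot)$ is continuous and strictly decreasing. By Lemma \ref{lem:sign}, $\tilde p(z,y)\le0$ if and only if $p(z)\le y$. Hence
\begin{equation}\label{eq:zero}
\tilde p(z,y)=0\iff y=p(z)\qquad(z\in\Fin,\ y>\LB(q)).
\end{equation}
For $z\in\NN$, let $\tilde\mu_z$ be the Gibbs measure of $-\beta\tilde\tau-q\tilde\phi-p(z)\rho$. Under it $\rho$ has an exponential tail, so it lifts to an ergodic measure $\mu_z$ on $\Sigma$.

\begin{lemma}\label{lem:eq}
Let $z\in\NN$. Any equilibrium measure for $-\beta\tau-q\phi$ equals $\mu_z$. If $\tau,\phi\in L^1(\mu_z)$, then $\mu_z$ is an equilibrium measure.
\end{lemma}

\begin{proof}
Almost every ergodic component of an equilibrium measure is an equilibrium measure. It is not a parabolic Dirac measure, since $p(z)>\LB(q)$. By \eqref{eq:AK} and \eqref{eq:zero} it induces an equilibrium measure, which must be $\tilde\mu_z$. The second statement follows from (T2), \eqref{eq:AK} and \eqref{eq:zero}.
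\end{proof}

\begin{prop}\label{prop:Pi}
Let $z_0\in\NN$. There is a holomorphic function $\Pi(z,u)$ on a neighbourhood $O$ of $(z_0,w(z_0))$ in $\C^2\times\ell^1(H)$ with the following property. If $z\in\Fin$ and $(z,w(z))\in O$, then $z\in\NN$, and at the point $(z,w(z))$ we have
\begin{equation}\label{eq:Pi}
\Pi=p(z),\quad\partial_\beta\Pi=-\mu_z(\tau^\circ),\quad\partial_q\Pi=-\mu_z(\phi^\circ),\quad\partial_{u_j}\Pi=\frac{\mu_z([j])}{w_j(z)}.
\end{equation}
Moreover, $\mu_{z_0}([j])\asymp w_j(z_0)$ for $j\in H$.
\end{prop}

\begin{proof}
The operator
\[
\LL(z,u,y):=\sum_{j\in\I}\mathcal A_j(z,y)+\sum_{j\in H}u_j\mathcal A_j(z,y)
\]
is holomorphic near $(z_0,w(z_0),p(z_0))$. In a word $ji^{n-1}$ only the first letter can lie in $H$. So for real $(z,y)$ and $u=w(z)$, this is the transfer operator of $-\beta\tilde\tau-q\tilde\phi-y\rho$.

By (T2) and \eqref{eq:zero}, at the base point $1$ is a simple eigenvalue and the rest of the spectrum lies in a smaller disc. This eigenvalue continues to a holomorphic dominant eigenvalue $\kappa(z,u,y)$. It is real for real arguments, and $\kappa(z,w(z),y)=e^{\tilde p(z,y)}$. At a point $(z,w(z),p(z))$, the perturbation formula $\partial\kappa=\mathfrak m((\partial\LL)\chi)$ gives
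\[
\partial_y\kappa=-\tilde\mu_z(\rho),\quad\partial_\beta\kappa=-\tilde\mu_z(\widetilde{\tau^\circ}),\quad\partial_q\kappa=-\tilde\mu_z(\widetilde{\phi^\circ}),\quad u_j\partial_{u_j}\kappa=\tilde\mu_z([j]).
\]
The implicit function theorem solves $\kappa=1$ as $y=\Pi(z,u)$. If $O$ is small, then $\Pi(z,w(z))>\LB(q)$, so $\Pi(z,w(z))=p(z)$ by \eqref{eq:zero}. The derivatives in \eqref{eq:Pi} follow from \eqref{eq:AK}.

The derivative of $\Pi$ in $u$ is a bounded functional on $\ell^1$, so $\mu_{z_0}([j])\ll w_j(z_0)$. The reverse bound is the Gibbs property for a symbol $(j,1,v)$.
\end{proof}

In particular $p$ is real-analytic near every point of $\NN\cap\operatorname{Int}\Fin$, since $w$ extends holomorphically around such a point. At boundary points we still have Ruelle's formula in the following form.

\begin{lemma}\label{lem:dir}
Let $z\in\NN$, $z_1\in\Fin$, $z_t:=z+t(z_1-z)$ and $G:=-(\beta_1-\beta)\tau-(q_1-q)\phi$. The right derivative of $t\mapsto p(z_t)$ at $0$ is $\mu_z(G)$ if $G\in L^1(\mu_z)$, and $-\infty$ otherwise.
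\end{lemma}

\begin{proof}
Put $G_j:=-(\beta_1-\beta)\ell_j-(q_1-q)\phi_j$. Then $w_j(z_t)=w_j(z)e^{tG_j}\le w_j(z)+w_j(z_1)$, so $w(z_t)\to w(z)$ in $\ell^1$ and Proposition \ref{prop:Pi} applies for small $t$. Write $w(z_t)-w(z)=u_t^+-u_t^-$, the positive and negative parts. By convexity $u_t^+\le t\,w(z_1)$ coordinatewise.

We have $G\in L^1(\mu_z)$ if and only if $\sum_jw_j(z)|G_j|<\infty$. In that case dominated convergence gives $(w(z_t)-w(z))/t\to(w_j(z)G_j)_j$ in $\ell^1$, and the chain rule with \eqref{eq:Pi} gives the derivative $\mu_z(G)$. Otherwise $\|u_t^-\|/t\to\infty$. Since $\partial_{u_j}\Pi\ge c_0>0$ at $(z,w(z))$, we get
\[
p(z_t)-p(z)\le O(t)-(c_0-o(1))\|u_t^-\|.\qedhere
\]
\end{proof}

\section{Multifractal analysis}\label{sec:multi}

Replacing $(\phi,\alpha,q)$ by $(-\phi,-\alpha,-q)$ exchanges the two sides of $A$. In the general statements we therefore treat only $U_-$. In Sections \ref{ss:cvp} and \ref{ss:flat}, $\phi$ is only assumed to be acceptable.

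\subsection{Conditional variational principle}\label{ss:cvp}
For finite $\alpha$ the next lemma is essentially the formula of \cite{JT}. We include a proof in order to cover $\alpha=\pm\infty$. The lower bound uses the concatenation method of \cite{GR,FJLR}.

\begin{lemma}\label{lem:dim}
Let $\beta\ge0$ and $\alpha\in[-\infty,\infty]$.
\begin{itemize}
\item[(a)] If $(\beta,q)\in\Fin$, $q\neq0$ and $p(\beta,q)+q\alpha<0$, then $b(\alpha)\le\beta$.
\item[(b)] If $\mu_n\in M_c$, $h(\mu_n)>\beta\lambda(\mu_n)$ and $\mu_n(\phi)\to\alpha$, then $b(\alpha)\ge\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
The sums $S_n\tau$ and $S_n\phi$ oscillate by $o(n)$ on cylinders of length $n$, uniformly.

(a) Fix $y$ with $p(\beta,q)<y<-q\alpha$. Let $\Xi_n$ be the set of words of length $n$ whose cylinder contains a point with $-qS_n\phi>yn$. Each point of $\Lambda_\alpha$ lies in $\bigcup_{\xi\in\Xi_n}g_\xi([0,1])$ for all large $n$. Also
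\[
\sum_{\xi\in\Xi_n}|g_\xi([0,1])|^\beta\le e^{(p(\beta,q)-y+o(1))n},
\]
which is summable in $n$. So $\Lambda_\alpha$ has zero $\beta$-dimensional measure.

(b) On a finite full shift, every invariant measure is a weak* limit of ergodic measures whose entropies converge to its entropy \cite{EKW}. So we may assume that the $\mu_n$ are ergodic. Fix $j\in H$ with $\overline{\Delta_j}\subset(0,1)$, and put $r_\xi:=\inf|g_\xi'|$. By the theorems of Birkhoff and Shannon--McMillan--Breiman, there is a finite set $\Xi_n$ of words of a common length $m_n$, all ending in $j$, such that
\[
\sum_{\xi\in\Xi_n}r_\xi^\beta\ge2,\qquad|S_{m_n}\phi/m_n-\mu_n(\phi)|<1/n\ \text{ on }[\xi]\quad(\xi\in\Xi_n).
\]
The intervals $g_\xi([0,1])$, $\xi\in\Xi_n$, are disjoint. Let $\gamma_n>0$ be the least gap between them. Let $C_n\ge1$ bound $|\phi|$ on the cylinders of the symbols used in $\Xi_n$. Choose integers $N_n\ge n(m_{n+1}C_{n+1}+|\log\gamma_{n+1}|)$.

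Consider the sequences made of $N_1$ words of $\Xi_1$, then $N_2$ words of $\Xi_2$, and so on. They all have Birkhoff average $\alpha$. Choose the words independently, with probabilities proportional to $r_\xi^\beta$, and project the resulting non-atomic measure by $\pi$. Suppose a set $F$ meets the projected Cantor set in points whose codes share exactly the first $k$ words. Let $r\le c^{-k}$ be the product of the $r_\xi$ over those words. Then $F$ has mass at most $r^\beta$ and diameter at least $re^{-o(k)}$. The latter is $\gg r^{1+\epsilon}$ for each $\epsilon>0$. The mass distribution principle gives $b(\alpha)\ge\beta$.
\end{proof}

\begin{lemma}\label{lem:bowen}
We have $p(\beta,0)>0$ if and only if $\beta<\delta$. In particular $\delta>0$ and $p(\delta,0)=0$.
\end{lemma}

\begin{proof}
For $\beta\le0$ we have $p(\beta,0)=\infty$. If $\beta\ge0$ and $p(\beta,0)>0$, then some $\mu\in M_c$ has $h(\mu)>\beta'\lambda(\mu)$ with $\beta'>\beta$. So $\delta>\beta$ by Lemma \ref{lem:dim}(b).

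If $p(\beta,0)\le0$, then $\tilde P(-\beta'\tilde\tau)<0$ for all $\beta'>\beta$, by Lemmas \ref{lem:sign}(b) and \ref{lem:geom}(b). Covering by induced cylinders gives $\dim_H\pi(\tilde\Sigma)\le\beta$. Up to a countable set, $\Lambda$ is the union of the sets $g_i^n(\pi(\tilde\Sigma))$, $i\in\I$, $n\ge0$. Hence $\delta\le\beta$.
\end{proof}

Define
\[
W(\beta,\alpha):=\sup\{h(\mu)-\beta\lambda(\mu):\mu\in M_c,\ \mu(\phi)=\alpha\}.
\]
This function is concave in $\alpha$. It is convex, lower semicontinuous and non-increasing in $\beta$. On $(\ai,\as)$, the function $W(\beta,\cdot)$ is either finite and continuous or identically $\infty$. By (T1), $p(\beta,q)=\sup_\alpha(W(\beta,\alpha)-q\alpha)$. A finite concave function has supergradients at interior points, so
\begin{equation}\label{eq:dual}
W(\beta,\alpha)=\min_{q\in\R}\big(p(\beta,q)+q\alpha\big)\qquad(\ai<\alpha<\as).
\end{equation}
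When the minimum is finite, the minimizers are the supergradients of $W(\beta,\cdot)$ at $\alpha$.

For $\alpha\in U_-$ we have
\begin{equation}\label{eq:side}
p(\beta,q)+q\alpha>0\qquad(\beta<\delta,\ q\le0).
\end{equation}
For $q=0$ this is Lemma \ref{lem:bowen}, and for $q<0$ it follows from $p\ge\LB$.

\subsection{The flat part and the shape of the spectrum}\label{ss:flat}

\begin{prop}\label{prop:gap}
Let $\delta_-<\delta$ and $\alpha<\min A$. Then $p(\beta,q)+q\alpha\le0$ for some $\beta<\delta$ and $q>0$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:bowen} and \ref{lem:sign}, $\tilde P(-\delta\tilde\tau)\le0$. Let $\tilde\nu$ be the Gibbs measure of $-\delta\tilde\tau$. Fix points $x_v\in\pi(X_v)$. Then
\[
\tilde\nu([(j,n,v)])\asymp|\Delta_j|^\delta\,|(g_i^{n-1})'(x_v)|^\delta,
\]
where the last factor is $1$ if $n=1$. Every pair $(n,v)$ that occurs at all occurs with each $j\in H$. Hence $\tilde\nu([j])\ll|\Delta_j|^\delta$. Since $\delta\le1$, Lemma \ref{lem:geom}(c) gives
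\begin{equation}\label{eq:inf}
\tilde\nu(\rho)=\infty.
\end{equation}

Take $(\beta_1,q_1)\in\Fin$ with $\beta_1<\delta$ and $q_1>0$. Put
\[
G:=(\delta-\beta_1)\tau-q_1(\phi-\alpha),\qquad G_j:=(\delta-\beta_1)\ell_j-q_1\phi_j.
\]
For $i\in\I$ we have $G(i^\infty)<0$. So there are $C,\eta>0$ such that, for every $N$ and $j$,
\[
\tilde G\le\hat G_N:=G_j^++C-\eta\min\{\rho,N\}\quad\text{on }[j]\cap\tilde\Sigma.
\]
The function $\hat G_N$ is constant on each $[\sy]$ and bounded below. Moreover,
\[
\tilde\nu(e^{\hat G_0})\ll1+\sum_j|\Delta_j|^{\beta_1}e^{-q_1\phi_j}<\infty.
\]
Hence $-\delta\tilde\tau+t\hat G_N$ is summable for $|t|\le1$. By \eqref{eq:inf} we can fix $N$ with $\tilde\nu(\hat G_N)<0$. By (T3), $\tilde P(-\delta\tilde\tau+t\hat G_N)<0$ for small $t>0$. Lemma \ref{lem:sign}(a) gives $P(-\delta\tau+tG)\le0$. This is the claim, with $\beta=\delta-t(\delta-\beta_1)$ and $q=tq_1$.
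\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Let $\alpha\in A$ and $0\le\beta<\delta$. Take $\nu\in M_c$ with $h(\nu)>\beta\lambda(\nu)$, and a convex combination $\nu_0$ of parabolic Dirac measures with $\nu_0(\phi)=\alpha$. Lemma \ref{lem:dim}(b) applies to $\frac1n\nu+(1-\frac1n)\nu_0$. So $b(\alpha)=\delta$.

Let $\alpha\in U_-$. We have $W(\delta,\alpha)\le p(\delta,0)=0$. Taking a convex combination that includes a measure of positive entropy shows that $W(0,\alpha)>0$. So
\[
B(\alpha):=\min\{\beta:W(\beta,\alpha)\le0\}\in(0,\delta]
\]
is well defined. By \eqref{eq:dual} it is the minimum in (A1). By \eqref{eq:side}, $B\ge\delta_-$. By Lemma \ref{lem:dim}(b), $b\ge B$ on $U_-$ and $b(\ai)\ge\inf_{U_-}B$. This proves all the assertions when $\delta_-=\delta$.

Suppose $\delta_-<\delta$. Proposition \ref{prop:gap} gives $B<\delta$. We have $\phi_j\ge-C\ell_j$ for some $C$. Fix $\alpha_1\in(\alpha,\min A)$, and $N$ such that $\phi>\alpha_1$ on $\bigcup_{i\in\I}[i^N]$. By Lemma \ref{lem:geom}(a) there is $C'>0$ with $\phi\ge\alpha_1-C'\tau$ on $\Sigma$. Hence $\mu(\phi)=\alpha$ implies $\lambda(\mu)\ge c_\alpha:=(\alpha_1-\alpha)/C'$, and
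\[
W(\beta+t,\alpha)\le W(\beta,\alpha)-c_\alpha t\qquad(t\ge0).
\]
So $W(\beta,\alpha)$ is positive for $\beta<B(\alpha)$ and negative for $\beta>B(\alpha)$. Since $W$ is continuous in $\alpha$, so is $B$.

By \eqref{eq:side} there is $q>0$ with $p(B(\alpha),q)+q\alpha\le0$. Then
\begin{equation}\label{eq:left}
p(B(\alpha),q)+q\alpha'<0\qquad(-\infty\le\alpha'<\alpha),
\end{equation}
and Lemma \ref{lem:dim}(a) gives $b(\alpha')\le B(\alpha)$. Letting $\alpha\downarrow\alpha'$ shows that $b=B$ on $U_-$. It also follows that $b$ is non-decreasing and that $b(\ai)=\inf_{U_-}B$.

For each $\alpha'\in U_-$, the function $W(\cdot,\alpha')$ is finite, hence continuous, on $(\delta_-,\infty)$. So \eqref{eq:left} gives $b(\alpha')<b(\alpha)$ when $\alpha'<\alpha\in J_-$. For later use we note that
\begin{equation}\label{eq:W0}
W(\beta,\alpha)=0\iff\beta=b(\alpha)\qquad(\alpha\in J_-).
\end{equation}
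Finally, Lemma \ref{lem:dim}(a) gives $b(-\infty)\le\beta$ for every $\beta>\delta_-$. Thus $b(-\infty)=\delta_-$ if $\ai=-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
The first statement follows from Theorem \ref{thm:shape}. If $\limsup_j(-\phi_j/\ell_j)=\infty$, then $s=\infty$ on $Q_-$ and $\delta_-=\delta$. Otherwise $s(q)\le s_\infty+Cq$ on $Q_-$ for some $C$, so $\delta_-\le s_\infty<\delta$.
\end{proof}

\begin{rem}
There is no full measure at a level with $b(\alpha)=\delta$. One of its ergodic components would induce an equilibrium measure for $-\delta\tilde\tau$ with integrable return time, contradicting \eqref{eq:inf}. By \eqref{eq:left} and (T1), there is also none at an interior point of $U_\pm\setminus J_\pm$.
\end{rem}

\subsection{The minimizer of $q\mapsto p(b(\alpha),q)+q\alpha$}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Let $\alpha\in J_-$ and $\beta:=b(\alpha)$, so that $\delta_-<\beta<\delta$.

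\emph{Step 1: uniqueness and continuity.} By \eqref{eq:dual} and \eqref{eq:W0}, the solutions of $p(\beta,q)+q\alpha=0$ are the minimizers in \eqref{eq:dual}. They form a non-empty interval, contained in $(0,\infty)$ by \eqref{eq:side}. Each solution has $p(\beta,q)=-q\alpha>\LB(q)$. By \eqref{eq:zero} it is a zero of
\begin{equation}\label{eq:strict}
q\mapsto\tilde p((\beta,q),-q\alpha)=\tilde P\big(-\beta\tilde\tau-q(\tilde\phi-\alpha\rho)\big).
\end{equation}
By \eqref{eq:on}, $\tilde\phi-\alpha\rho$ is unbounded. So by (T3) the function \eqref{eq:strict} has positive second derivative in the interior of its domain. Hence there is exactly one solution $q=q(\alpha)$, and $z:=(\beta,q)\in\NN$. Put $\mu_\alpha:=\mu_z$.

A finite convex-concave function on an open rectangle is locally Lipschitz \cite[Theorem 35.1]{Ro}. This applies to $W$ on $(\delta_-,\infty)\times(\ai,\as)$. Let $(\beta_n,\alpha_n)\to(\beta,\alpha)$, and let $q_n$ be corresponding minimizers. They are supergradients, hence bounded. By lower semicontinuity of $p$, every limit point is a minimizer for $(\beta,\alpha)$. Thus
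\begin{equation}\label{eq:qn}
q_n\to q(\alpha).
\end{equation}
In particular $q(\cdot)$ is continuous and $\CC$ is closed in $J$.

\emph{Step 2: integrability and (B1).} Let $z_1\in\Fin$ with $\beta_1<\beta$. On the segment from $z$ to $z_1$ we have $p(z_t)+q_t\alpha\ge W(\beta_t,\alpha)\ge0$, with equality at $t=0$. So the derivative in Lemma \ref{lem:dir} is not $-\infty$, and $(\beta_1-\beta)\tau+(q_1-q)\phi\in L^1(\mu_\alpha)$. Since $\beta>\delta_-$, the set of such $z_1$ has non-empty interior. Hence $\tau,\phi\in L^1(\mu_\alpha)$. Also $\lambda:=\lambda(\mu_\alpha)>0$, because $\mu_\alpha$ charges $[j]$ for $j\in H$.

By Lemma \ref{lem:eq}, $\mu_\alpha$ is the unique equilibrium measure. With $d:=d(\alpha)$ we get $h(\mu_\alpha)=\beta\lambda-qd$, so $\mu_\alpha$ is full if $d=0$. Conversely, a full measure is an equilibrium measure for $-\beta\tau-q\phi$. It therefore equals $\mu_\alpha$, and $d=0$.

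\emph{Step 3: the subdifferential of $W(\cdot,\alpha)$.} By \eqref{eq:dual}, $-L$ is a subgradient of $W(\cdot,\alpha)$ at $\beta$ if and only if $p(z_1)+q_1\alpha+L(\beta_1-\beta)\ge0$ on $\Fin$. The left side is convex in $z_1$ and vanishes at $z$. By Lemma \ref{lem:dir}, the condition is therefore equivalent to
\begin{equation}\label{eq:KKT}
(L-\lambda)(\beta_1-\beta)+d\,(q_1-q)\ge0\qquad\text{for all }z_1\in\Fin.
\end{equation}
At least one such $L$ exists. If $\alpha\notin\CC$, then $z\in\operatorname{Int}\Fin$, which forces $L=\lambda$ and $d=0$.

Let $\alpha\in\CC$. Then $s$ is finite on $Q_-$, and \eqref{eq:KKT} holds in exactly two cases: either $L=\lambda$ and $d=0$, or $L>\lambda$ and $-d/(L-\lambda)\in[s'_l,s'_r]$. Since $s(q)>\delta_-\ge\inf_{Q_-}s$, this interval does not contain $0$.

Thus in all cases $L=\lambda$ if $d=0$. If $d\neq0$, then $L$ ranges over the interval with endpoints $\lambda+|d/s'_l|$ and $\lambda+|d/s'_r|$.

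\emph{Step 4: (B2).} Let $\alpha\notin\CC$. Then $p$ is real-analytic near $z$, and $(b(\alpha),q(\alpha))$ solves
\[
p(\beta,q)+q\alpha=0,\qquad\partial_qp(\beta,q)+\alpha=0.
\]
The Jacobian in $(\beta,q)$ is $-\lambda\,\partial_q^2p(z)$. Suppose $\partial_q^2p(z)=0$. Then $p(\beta,q')+q'\alpha=o((q'-q)^2)$. Since $\tilde p$ is convex and finite near $(z,p(z))$, it is Lipschitz there. By \eqref{eq:zero}, the function \eqref{eq:strict} would also be $o((q'-q)^2)$, contradicting Step 1. So $\partial_q^2p(z)>0$, and the implicit function theorem applies.

\emph{Step 5: (B3).} Let $\alpha'\to\alpha$ from one side, and put $\beta':=b(\alpha')$. The difference quotient of $W(\beta',\cdot)$ between $\alpha$ and $\alpha'$ lies between supergradients at these two points. By \eqref{eq:qn} it tends to $q$. Since $W(\beta',\alpha')=0=W(\beta,\alpha)$, this quotient equals
\[
-\frac{W(\beta',\alpha)-W(\beta,\alpha)}{\beta'-\beta}\cdot\frac{b(\alpha')-b(\alpha)}{\alpha'-\alpha}.
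\]
The first factor, with its sign, tends to one or the other extreme value of $L$, according to the side. This proves the formulas in (B3).

If $b$ is not differentiable at $\alpha$, then $\alpha\in\CC$ and $q$ is one of the countably many corners of $s$. Moreover, $\alpha=-p(s(q),q)/q$ is determined by $q$. So there are countably many such $\alpha$. On an interval where $b$ is differentiable, $L=L(\alpha)$ is unique. It is then continuous, because subgradients of $W(\cdot,\alpha)$ are locally bounded and pass to limits. Hence $b'=q/L$ is continuous there.
\end{proof}

\subsection{Analysis of the set $\CC$ when $s$ is affine}
In this subsection we assume (H), $\delta_-<\delta$, and $s(q)=s_0-\theta q$ on $Q_-$ with $\theta\ne0$. For $\alpha\in U_-$ we have $b(\alpha)>0$, and $b(\alpha)\ge s(q)>\inf_{Q_-}s$ for some $q>0$. Hence $J_-=U_-$.

Put $\zeta(q):=(s(q),q)$. When $\zeta(q)\in\NN$ and $\tau,\phi\in L^1(\mu_{\zeta(q)})$, define
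\[
a(q):=-p(\zeta(q))/q,\qquad\hat d(q):=a(q)-\mu_{\zeta(q)}(\phi).
\]
If $\alpha\in\CC$, then $\alpha=a(q(\alpha))$ and $d(\alpha)=\hat d(q(\alpha))$.

\begin{lemma}\label{lem:crit}
Suppose $a(q)$ is defined and lies in $U_-$. The following are equivalent:
\begin{itemize}
\item[(i)] $\theta\hat d(q)\ge0$;
\item[(ii)] $p(s(q),q')+q'a(q)\ge0$ for all $q'$;
\item[(iii)] $b(a(q))=s(q)$.
\end{itemize}
In that case $q(a(q))=q$ and $a(q)\in\CC$.
\end{lemma}

\begin{proof}
The function in (ii) is convex in $q'$ and vanishes at $q$. Its domain is a non-degenerate interval with endpoint $q$, lying on the side $\theta(q'-q)\ge0$. By Lemma \ref{lem:dir}, its one-sided derivative at $q$ is $\hat d(q)$. So (i) and (ii) are equivalent. Condition (ii) says that $W(s(q),a(q))=0$, which is (iii) by \eqref{eq:W0}.
\end{proof}

By symmetry, the lemma holds verbatim for $Q_+$ and $U_+$.

\begin{prop}\label{prop:side}
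Suppose $\alpha_n\in\CC$ converges strictly monotonically to $\alpha_0\in U_-$. Then $b$ is real-analytic on an open interval with endpoint $\alpha_0$ which contains $\alpha_n$ for all large $n$.
\end{prop}

\begin{proof}
We have $\alpha_0\in\CC$. Put $q_0:=q(\alpha_0)$. Since $s(q(\alpha_n))=b(\alpha_n)$ is strictly monotone, we can write $q(\alpha_n)=q_0+\epsilon x_n$ with a fixed $\epsilon\in\{1,-1\}$ and $x_n\downarrow0$. Put
\[
z(x):=\zeta(q_0+\epsilon x),\qquad w_j:=w_j(z(0)),\qquad r_j:=\epsilon(\phi_j-\theta\ell_j),
\]
so that $w_j(z(x))=w_je^{-xr_j}$. By Theorem \ref{thm:reg} and Proposition \ref{prop:Pi}, the series
\begin{equation}\label{eq:series}
\sum_{j\in H}(1+\ell_j+|\phi_j|)\,w_je^{-xr_j}
\end{equation}
converges at $x=0$ and at $x=x_1$. It therefore converges normally on $0\le\operatorname{Re}x\le x_1$. By Proposition \ref{prop:Pi}, the functions $a(q_0+\epsilon x)$ and $\hat d(q_0+\epsilon x)$ are defined and continuous for small $x\ge0$, and real-analytic for small $x>0$. By \eqref{eq:Pi},
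\[
-\hat d(q_0+\epsilon x)=F\big(z(x),w(z(x)),(\phi_jw_j(z(x)))_j\big),
\]
where
\[
F(z,u,u'):=\frac{\Pi(z,u)}q-\partial_q\Pi(z,u)+\sum_{j\in H}u_j'\,\partial_{u_j}\Pi(z,u)
\]
is holomorphic on $O\times\ell^1(H)$ for small $O$. At the point corresponding to $x=0$ we have $\partial_{u_j'}F\ge c_0>0$ and $|\partial_{u_j}F|\le C$ for all $j$.

Fix a large $N$ and let
\[
S:=\{j\in H:j\ge N,\ 0<r_j\le|\theta|\ell_j/2\}.
\]
For $j\in S$ we have $\phi_j/\theta\ge\ell_j/2$. We choose $N$ so that $C/|\phi_j|\le c_0/2$ on $S$.

We claim that the part of \eqref{eq:series} with $j\notin S$ converges normally in a complex disc around $0$. For $|x|\le x_1$, the terms with $r_j\le0$ are dominated by their values at $x_1$. For the terms with $r_j>|\theta|\ell_j/2$, fix $0<\eta<q_0/4$. The point $z(-4\eta)+(\eta|\theta|,0)$ lies above the graph of $s$, so
\[
\sum_jw_je^{4\eta r_j-\eta|\theta|\ell_j}<\infty.
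\]
Over the indices in question this gives $\sum w_je^{2\eta r_j}<\infty$, while $1+\ell_j+|\phi_j|\ll e^{\eta r_j}$. Only finitely many other indices lie outside $S$, so the claim follows.

For $j\in S$ put $v_j(x):=(\phi_j/\theta)w_je^{-xr_j}>0$. Define $\Psi(x,v):=\theta^{-1}F(z(x),u,u')$ on a neighbourhood of $(0,v(0))$ in $\C\times\ell^1(S)$, where
\[
(u_j,u_j'):=\begin{cases}(\theta v_j/\phi_j,\ \theta v_j)&j\in S,\\(w_je^{-xr_j},\ \phi_jw_je^{-xr_j})&j\notin S.\end{cases}
\]
By the claim, $\Psi$ is holomorphic. It satisfies $\Psi(x,v(x))=-\hat d(q_0+\epsilon x)/\theta$ for small $x\ge0$, and
\[
\partial_{v_j}\Psi(0,v(0))=\partial_{u_j'}F+\phi_j^{-1}\partial_{u_j}F\ge c_0/2.
\]
By Lemma \ref{lem:zeros}, on some interval $(0,x_*)$ the function $\hat d(q_0+\epsilon x)$ either vanishes identically or has no zero.

By Lemma \ref{lem:crit}, $\theta\hat d\ge0$ at each $x_n$. Hence $\theta\hat d\ge0$ on all of $(0,x_*)$. The same lemma now gives, for small $x>0$,
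\[
b\big(a(q_0+\epsilon x)\big)=b(\alpha_0)-\theta\epsilon x.
\]
Since $b$ is differentiable by (B3), the analytic function $x\mapsto a(q_0+\epsilon x)$ has non-zero derivative. Its image is an interval as in the statement. On that interval, $b$ is an affine function of its analytic inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
If $\delta_-=\delta$, then $b$ is constant on $U_-$ and $J_-=\emptyset$. So let $\delta_-<\delta$. If $s=-\infty$ on $Q_-$, then $\delta_-=0$ and $J_-=U_-$. In this case, and also when $s$ is constant, $b>\delta_-\ge s$ on $J_-$. Thus $\CC\cap J_-=\emptyset$, and (C1) follows from (B2).

In case (C2) we have $J_-=U_-$, and $b$ is $C^1$ by (B3). Take $\alpha_0\in U_-$ and one side of it. If $\CC$ does not accumulate at $\alpha_0$ from that side, we apply (B2). If it does, we apply Proposition \ref{prop:side}. Hence $b$ is real-analytic on a punctured neighbourhood of $\alpha_0$, which proves (C2).
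\end{proof}

\subsection{The R\'enyi map}
From now on $f=R$. On $\Delta_j$ we have $j^2\le|R'|\le4j^2$. For a digit function put $\hat w_j(z):=j^{-2\beta}e^{-q\phi_j}$. For $0\le\beta\le1$ it follows that
\begin{equation}\label{eq:Z}
\log\sum_j\hat w_j(z)-\log4\le p(z)\le\log\sum_j\hat w_j(z).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:bcf}]
Here $\ai=\inf\psi$, $\as=\sup\psi$, $A=\{\psi(2)\}$ and $\ell_j\sim2\log j$. So (a) is Theorem \ref{thm:flat}.

In (b) we claim that $s(-t)=(1+\Theta t)/2$ for $t>0$. The upper bound is immediate. For the lower bound, let $\Theta'<\Theta$. There are infinitely many $N$ with $\phi_N\ge\Theta'\log N$. For these, monotonicity gives $\sum_{N\le j<2N}\hat w_j(\beta,-t)\gg N^{1-2\beta+\Theta't}$, which proves the claim.

Thus $\delta_+=1/2$. Since $\phi$ is bounded below, $(\beta,-t)\in\Fin$ forces $\beta>1/2$. Hence $b>1/2$ on $U_+$, and $J_+=U_+$. Now apply Theorems \ref{thm:shape} and \ref{thm:affine}.
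\end{proof}

\begin{lemma}\label{lem:unif}
There is an absolute constant $C_0$ such that, for every digit function and every $z\in\NN$ with $0\le\beta\le1$,
\[
\frac{\mu_z([j])}{\hat w_j(z)}\le C_0\frac{\mu_z([k])}{\hat w_k(z)}\qquad(j,k\ge2).
\]
\end{lemma}

\begin{proof}
The set $H$ is a single type, so all points of $X_H$ have the same inverse branches. The functions $\tilde\phi$ and $\rho$ are constant on each $[\sy]$. By Lemma \ref{lem:geom}(b), the values of $\chi=\lim_n\LL^n1$ on $X_H$ are therefore comparable, with an absolute constant.

For $j\ge2$, $\mu_z([j])$ is proportional to $\mathfrak m(\LL(1_{[j]}\chi))$. Replacing the first letter $j$ by $k$ matches the terms of $\LL(1_{[j]}\chi)$ with those of $\LL(1_{[k]}\chi)$. It multiplies each weight by $\hat w_k/\hat w_j$, up to a factor between $1/4$ and $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Let $r_0(y):=(1+y)^{1/4}-1$. For numbers $2=x_1<y_1<x_2<y_2<\cdots$ tending to infinity, to be chosen below, put
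\[
r(y):=r_0(y)+\sum_k\frac{y-x_k}{k+1}1_{[x_k,y_k)}(y),\qquad\phi_j:=\log j-r(\log j).
\]
The function $y-r(y)$ is increasing and $r(y)=o(y)$. So $\phi_j$ is increasing, $0\le\phi_j\le\log j$, and $\phi_j/\log j\to1$. Thus $s(-t)=(1+t)/2$ and $\theta=1/2$. Put
\[
Z(t):=\sum_{j\ge2}\frac{e^{-tr(\log j)}}j,\qquad Z_1(t):=\sum_{j\ge2}\frac{e^{-tr(\log j)}\log j}j.
\]
Since $r\ge r_0$, these series converge for $t>0$, even after inserting any power of $\log j$. For $0<t<1$ we have $p(\zeta(-t))\ge p(s(-t),0)>0$, so $\zeta(-t)\in\NN$. By Proposition \ref{prop:Pi}, the functions $a(-t)>0$, $\hat d(-t)$ and $\lambda(\mu_{\zeta(-t)})$ are real-analytic on $(0,1)$.

We use two sufficient conditions for the sign of $\hat d$. Lemma \ref{lem:unif} gives $\mu_{\zeta(-t)}(\phi)\le C_0Z_1/Z$, and \eqref{eq:Z} gives $t\,a(-t)\ge\log(Z/4)$. Hence
\begin{equation}\label{eq:pos}
C_0\,tZ_1(t)/Z(t)<\log(Z(t)/4)\ \Longrightarrow\ \hat d(-t)>0.
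\end{equation}
Also $p(s(-t),-t/2)\le\log\sum_jj^{-1-t/2}\le\log(3/t)$. Testing Lemma \ref{lem:crit}(ii) at $q'=-t/2$ gives
\begin{equation}\label{eq:neg}
Z(t)>36/t^2\ \Longrightarrow\ \hat d(-t)<0.
\end{equation}

Suppose $x_k$ has been chosen. Set $y_k=\infty$ provisionally, so that $r(y)/y\to1/(k+1)$. Comparison with $\sum_j j^{-1-x}$ gives $tZ(t)\to k+1$ and $t^2Z_1(t)\to(k+1)^2$ as $t\to0$. So the inequality in \eqref{eq:pos} holds at some $t_k\in(0,1/k)$. The tails of $Z(t_k)$ and $Z_1(t_k)$ are small uniformly over all $r\ge r_0$. We can therefore fix a finite $y_k$ such that this inequality persists whatever the later choices.

Next choose $x_{k+1}$ with $e^{-1}(x_{k+1}-y_k-1)>36\sqrt{x_{k+1}}$, and put $t_k':=x_{k+1}^{-1/4}$. On $[y_k,x_{k+1})$ we have $r\le1/t_k'$, so $Z(t_k')\ge e^{-1}(x_{k+1}-y_k-1)$ and \eqref{eq:neg} applies. We obtain
\begin{equation}\label{eq:osc}
\hat d(-t_k)>0>\hat d(-t_k'),\qquad t_k,t_k'\to0.
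\end{equation}

On $(0,\infty)$ the function $b$ is continuous and decreases strictly to $1/2$. By Lemma \ref{lem:crit}, the levels $\alpha_k:=a(-t_k)$ satisfy $b(\alpha_k)=(1+t_k)/2$ and $d(\alpha_k)>0$. So they tend to infinity and have no full measure. For large $k$, let $\alpha_k'$ be the level with $b(\alpha_k')=(1+t_k')/2$. By the same lemma $\alpha_k'\notin\CC$. These levels tend to infinity and have full measures.

Suppose $b$ were real-analytic on some $(\alpha_*,\infty)$. Take $k$ with $\alpha_k>\alpha_*$. Since $\hat d>0$ near $-t_k$, Lemma \ref{lem:crit} gives $\alpha=a(1-2b(\alpha))$ near $\alpha_k$. By the identity theorem this holds on $(\alpha_*,\infty)$. The uniqueness of $q(\alpha)$ then gives $q(\alpha)=1-2b(\alpha)$ there, that is, $(\alpha_*,\infty)\subset\CC$. This contradicts $\alpha_k'\notin\CC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Let $\phi$ be as in (a). By \eqref{eq:osc} and Sard's theorem, the analytic function $\hat d(-t)/\lambda(\mu_{\zeta(-t)})$ attains a regular value $\kappa>0$ at some $t_0\in(0,1)$. Replace $\phi$ by $\phi+\kappa\tau$. This potential is non-negative, satisfies (H), and has $s(-t)=1/2+\theta t$ with $\theta=1/2+\kappa$. The function $-s(-t)\tau+t\phi$ is unchanged by the replacement. So $a$ is unchanged, and the new function $\hat d(-t)$ has a simple zero at $t_0$.

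Put $\beta_0:=s(-t_0)$, $t_*(\beta):=(\beta-1/2)/\theta$ and $F(\beta,t):=p(\beta,-t)/t$. The series $\sum_j\ell_j^2w_j(\beta,-t)$ converges uniformly near $(\beta_0,t_0)$ in the closed half-plane $t\le t_*(\beta)$. By Proposition \ref{prop:Pi}, $F$ is $C^2$ there up to the boundary. On the boundary, $F_t=-\hat d(-t)/t$. Since the zero is simple,
\[
E:=F_{\beta t}+F_{tt}/\theta\ne0\quad\text{at }(\beta_0,t_0).
\]

By Lemma \ref{lem:crit}, $b(a(-t_0))=\beta_0$. Let $\hat\alpha$ be the inverse of $b$ near $\beta_0$. On the side of $\beta_0$ where $\hat d(-t_*(\beta))>0$, we have $\hat\alpha(\beta)=F(\beta,t_*(\beta))$. Hence
\[
\hat\alpha''=Q:=F_{\beta\beta}+2F_{\beta t}/\theta+F_{tt}/\theta^2.
\]
On the other side $\hat\alpha(\beta)\notin\CC$. There $\hat\alpha(\beta)=F(\beta,t)$ with $t=-q(\hat\alpha(\beta))$, where $F_t=0$ and $F_{tt}=\partial_q^2p/t>0$. Hence
\[
\hat\alpha''=F_{\beta\beta}-F_{\beta t}^2/F_{tt}=Q-E^2/F_{tt}.
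\]
As $\beta\to\beta_0$, the evaluation points tend to $(\beta_0,t_0)$ on both sides, and $E^2/F_{tt}$ stays bounded away from $0$. So $\hat\alpha$ is not $C^2$. Since $b'\ne0$, neither is $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(c)]
Let $(\eta_m)_{m\ge1}$ enumerate the rationals in $(0,2)$, and put
\[
\varsigma(t):=1+\frac t2+\sum_m2^{-m-2}(t-\eta_m)^+\qquad(t>0).
\]
This convex function has a corner at each $\eta_m$. List its right tangent lines at the positive rationals as $t\mapsto c_k+\theta_kt$, with each line occurring infinitely often. Then $c_k,\theta_k\in[1/2,1]$, and $\varsigma$ is the supremum of these lines.

Fix $k_0\ge2$ with $4e^2C_0\sum_{k\ge k_0}k^{-2}<1$. For $k\ge k_0$ choose a set $S_k$ of $\lfloor2^{kc_k}k^{-3}\rfloor$ integers in $[2^k,2^{k+1})$. Define
\[
\phi_1:=0,\qquad\phi_j:=\theta_kk\log2\quad(j\in S_k),\qquad\phi_j:=-1\quad\text{otherwise}.
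\]
Then $A=\{0\}$ and $U_+=(0,\infty)$. For fixed $\beta$ and $t>0$, and large $k$,
\[
\sum_{j\in S_k}\hat w_j(\beta,-t)\asymp k^{-3}2^{k(c_k+\theta_kt-2\beta)}.
\]
The sum over the remaining $j$ converges when $2\beta>1$. So $(\beta,-t)\in\Fin$ if and only if $2\beta\ge\varsigma(t)$. Hence $s(-t)=\varsigma(t)/2>1/2=\delta_+$, and $J_+=(0,\infty)$.

Let $\alpha>0$, $t:=-q(\alpha)$ and $z:=(b(\alpha),-t)$. Since $\varsigma(t)\le2b(\alpha)<2$, we have $t<2$ and $\hat w_2(z)\ge e^{-2}/4$. Also $\sum_{j\in S_k}\phi_j\hat w_j(z)\le k^{-2}$. Lemma \ref{lem:unif} gives
\[
\mu_\alpha(\phi)\le\mu_\alpha([2])\Big(-1+4e^2C_0\sum_{k\ge k_0}k^{-2}\Big)<0<\alpha.
\]
So $d(\alpha)>0$ for every $\alpha>0$. By (B1), no such level has a full measure.

By (B2), $2b(\alpha)=\varsigma(-q(\alpha))$ on $(0,\infty)$. The continuous map $-q:(0,\infty)\to(0,2)$ is therefore injective, so it takes rational values on a dense set. By (B3), $b$ is not differentiable at any point of this set.
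\end{proof}

\appendix
\section{A lemma on zeros}

The Landau--Pringsheim theorem says that a Dirichlet series with positive coefficients is singular at its abscissa of convergence. The following nonlinear variant uses the same positivity, together with Cauchy's method of majorants.

\begin{lemma}\label{lem:zeros}
Let $S$ be a countable set, and let $v_j,r_j>0$ $(j\in S)$ with $\sum_jv_j<\infty$. Put $v(x):=(v_je^{-xr_j})_j$. Let $\Psi$ be holomorphic near $(0,v(0))$ in $\C\times\ell^1(S)$, with
\[
\inf_j\operatorname{Re}\partial_{v_j}\Psi(0,v(0))>0.
\]
Suppose that $F(x):=\Psi(x,v(x))$ is real for small $x\ge0$, and that its positive zeros accumulate at $0$. Then $F(x)=0$ for all small $x\ge0$.
\end{lemma}

\begin{proof}
Use the norm $|x|+\|v\|_1$. By continuity and Cauchy's estimates, there are $c_1,C>0$ such that, near $(0,v(0))$, we have $\operatorname{Re}\partial_{v_j}\Psi\ge c_1$ for all $j$, and the $m$-linear form $D^m\Psi/m!$ has norm at most $C^m$ for all $m\geq1$.

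The curve $\gamma(x):=(x,v(x))$ is analytic for $x>0$. Put $M_k(x):=\|\gamma^{(k)}(x)\|/k!$. As $x\downarrow0$, this increases to a limit $M_k\in[0,\infty]$, and $M_k\ge\sum_jv_jr_j^k/k!$. All coordinates of $v^{(k)}(x)$ have the same sign, so
\begin{equation}\label{eq:lin}
\Big|\sum_jv_j^{(k)}(x)\,\partial_{v_j}\Psi(\gamma(x))\Big|\ge c_1\|v^{(k)}(x)\|_1.
\end{equation}

By Rolle's theorem, the zeros of every derivative $F^{(k)}$ accumulate at $0$. At a zero of $F'$, \eqref{eq:lin} gives $c_1\|v'(x)\|_1\le C$. Hence $M_1<\infty$. For $k\ge2$, the chain rule gives
\[
\frac{F^{(k)}}{k!}=\sum_{m=1}^k\ \sum_{\substack{k_1+\dots+k_m=k\\k_i\ge1}}\frac{D^m\Psi(\gamma)}{m!}\Big[\frac{\gamma^{(k_1)}}{k_1!},\dots,\frac{\gamma^{(k_m)}}{k_m!}\Big].
\]
Evaluate this at zeros of $F^{(k)}$ tending to $0$, and apply \eqref{eq:lin} to the term $m=1$. By induction on $k$, each $M_k$ is finite and
\[
c_1M_k\le\sum_{m=2}^kC^m\sum_{\substack{k_1+\dots+k_m=k\\k_i\ge1}}M_{k_1}\cdots M_{k_m}.
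\]

By the implicit function theorem, the equation
\[
Y=M_1t+\frac1{c_1}\,\frac{(CY)^2}{1-CY}
\]
has a holomorphic solution $Y(t)=\sum_{k\ge1}Y_kt^k$ near $t=0$. Its coefficients satisfy the same recursion with equality, and $Y_1=M_1$. So $M_k\le Y_k$ for all $k$.

It follows that $\sum_jv_je^{\eta r_j}<\infty$ for some $\eta>0$. Therefore $v$, and with it $F$, extends holomorphically to a disc around $0$. The identity theorem gives $F=0$ there.
\end{proof}

\end{document}
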